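\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Convergence of loop soup clusters: a short proof]{A short proof of the convergence of\\ truncated random walk loop soup clusters}
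\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van de Brug, Camia and Lis proved that, after its shortest loops are discarded, a random walk loop soup of intensity at most $1/2$ has outermost clusters that converge to those of the Brownian loop soup. Their outer boundaries therefore converge to a conformal loop ensemble.

We give a short proof of this theorem, with the same hypotheses and conclusions. The original argument has to show that Brownian paths have no intersections that a small perturbation could undo. We use instead that two intersecting arcs are always tied together by a small loop of the soup which winds around a common point. The outer boundary of a cluster can be followed by finitely many arcs tied in this way, and the resulting circuit survives on the lattice.
\end{abstract}

\maketitle

\section{Introduction}

At a critical point, the clusters of a planar lattice model are expected to have boundaries whose scaling limit is a conformally invariant family of loops. The candidates for such limits are the conformal loop ensembles CLE$_\kappa$ of Sheffield \cite{She}. Critical percolation, for instance, leads to CLE$_6$ \cite{CN}, and the critical Ising model to CLE$_3$ \cite{BH}.

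The ensembles with $8/3<\kappa\le4$ are themselves cluster boundaries in a continuum model, the Brownian loop soup of Lawler and Werner \cite{LW}. Sheffield and Werner \cite{SW} showed that CLE$_\kappa$ is the family of outer boundaries of the outermost clusters when the soup has intensity
\begin{equation}\label{eq:kappa}
\lambda=\frac{(3\kappa-8)(6-\kappa)}{4\kappa}\in(0,1/2].
\end{equation}
The parameter $c$ of \cite{SW} equals $2\lambda$; this factor is discussed in \cite{BCL,Lup}.

The lattice counterpart of the model is the random walk loop soup, which is closely related to the discrete Gaussian free field \cite{LeJ}. Lawler and Trujillo Ferreras \cite{LT} coupled the two soups so that all sufficiently long loops are matched in uniformly close pairs. Recent work extends the coupling to all polynomial scales \cite{Qia26} and the convergence of loops to other graphs \cite{Pan}. Closeness of loops does not by itself give closeness of clusters, because a perturbation can both create and destroy intersections.

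Van de Brug, Camia and Lis \cite{BCL} overcame this difficulty for the soup on $N^{-1}\IZ^2$ restricted to loops of at least $2N^\theta$ steps, where $16/9<\theta<2$. They proved that the hulls and outer boundaries of the outermost clusters converge, and that the carpet does too. Lupu \cite{Lup}, working in the half-plane, later showed that the cut-off can be removed. His argument takes the theorem of \cite{BCL} as an input, and we know of no proof of that theorem other than the original one.

In this paper we give a shorter proof. Like the original, it starts from the theorem of Sheffield and Werner, the coupling of Lawler and Trujillo Ferreras, and the Beurling estimate. It uses no result of \cite{BCL}. The main saving concerns ``touchings'', that is, intersections which a small perturbation can undo. Section 3 of \cite{BCL} develops their topology, and Section 5 excludes them for Brownian paths by means of excursions and the three-dimensional Bessel process. We never need to know whether touchings exist: scale invariance provides small loops that hold the relevant intersections together. We also do without the parametrization of a whole cluster by one curve, the bound on disjoint crossings of an annulus, and the estimates on diameters of Brownian bridges.

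Several ideas are taken from earlier work. From \cite{BCL} come the overall plan, the splitting of a cluster into pieces of large loops and clusters of small ones, and the use of winding numbers to control hulls. Small loops surrounding a given point are used in \cite[Lemma 9.3]{SW} to merge clusters after the intensity has been raised; here we find them in the soup itself. Deleting finitely many loops from a soup is a standard device, see e.g.\ \cite{Qia19}. Further attributions accompany the individual statements.

\section{Definitions and main result}\label{sec:def}

A \emph{loop} is a continuous map $\gamma:[0,t_\gamma]\to\IC$ with equal endpoints, and $t_\gamma$ is its \emph{duration}. Let $\mu^\sharp_{z,t}$ be the law of the planar Brownian bridge from $z$ to $z$ of duration $t$, and put
\[
\mu=\int_\IC\int_0^\infty\frac{1}{2\pi t^2}\,\mu^\sharp_{z,t}\,dt\,d^2z .
\]
The \emph{Brownian loop soup} of intensity $\lambda$ in a domain $D$ is the family $\cL$ of those loops of a Poisson process with intensity $\lambda\mu$ that lie in $D$.

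For the \emph{random walk loop soup}, give each rooted nearest neighbor loop of $n\ge2$ steps in $\IZ^2$ the weight $\lambda4^{-n}/n$, take a Poisson process with this intensity, and interpolate its loops linearly. Divide space by $N$ and time by $2N^2$, and let $\tilde\cL_N$ consist of the resulting loops that lie in $D$. The subfamilies of loops of duration at least $\tau$ are denoted by $\cL^\tau$ and $\tilde\cL_N^\tau$.

The same symbol will stand for a curve and its trace, and for a family of curves and the union of their traces. If $A\subset\IC$ is bounded, $\Ext A$ is the unbounded component of $\IC\setminus\overline A$. The \emph{hull} of $A$ is $\Hull A=\IC\setminus\Ext A$, and the \emph{outer boundary} of $A$ is $\partial\Hull A$. We write $B(x;\delta)$ for an open disc, $A^\delta$ for the open $\delta$-neighborhood of $A$, and $d_H$ for the Hausdorff distance. Two families of sets are compared by
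\[
d_H^*(\mathcal F,\mathcal G)=\max\Big\{\sup_{F\in\mathcal F}\inf_{G\in\mathcal G}d_H(F,G),\ \sup_{G\in\mathcal G}\inf_{F\in\mathcal F}d_H(F,G)\Big\}.
\]

A \emph{chain} is a finite sequence of loops in which consecutive loops intersect. In a given family of loops, a \emph{subcluster} is a subfamily any two members of which are joined by a chain within it, and a \emph{cluster} is a maximal subcluster. A cluster is \emph{outermost} if its hull is not contained in the hull of another cluster. We call the hulls of the outermost clusters the \emph{islands} of the family. The \emph{carpet} is what remains of $D$ when the interiors of all islands are removed.

The theorem we prove is \cite[Theorem 2.1]{BCL}.

\begin{theorem}\label{thm:main}
Suppose that the domain $D$ is bounded and simply connected, that $0<\lambda\le1/2$, and that $\tau_N=N^{\theta-2}$ with $16/9<\theta<2$. Then the following limits hold in distribution as $N\to\infty$:
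\begin{itemize}
\item[(i)] the family of islands of $\tilde\cL_N^{\tau_N}$ tends to that of $\cL$, for $d_H^*$;
\item[(ii)] the family of boundaries of the islands of $\tilde\cL_N^{\tau_N}$ tends to that of $\cL$, for $d_H^*$;
\item[(iii)] the carpet of $\tilde\cL_N^{\tau_N}$ tends to that of $\cL$, for $d_H$.
\end{itemize}
\end{theorem}

Theorem 1.6 of \cite{SW} then identifies the limit.

\begin{corollary}
The limit in Theorem \ref{thm:main}(ii) is $\mathrm{CLE}_\kappa$ in $D$, where $\kappa\in(8/3,4]$ is given by \eqref{eq:kappa}.
\end{corollary}

From now on $D$, $\lambda$ and $\theta$ are as in Theorem \ref{thm:main}. The paper is organized as follows. Section \ref{sec:prelim} states the three results that we quote. Section \ref{sec:circuit} shows that lattice islands are not too small, by constructing a circuit of lattice loops along the boundary of each Brownian island. This part uses nothing about the lattice. Section \ref{sec:dist} contains a first moment bound which implies that lattice islands are not too large; this is where the value $16/9$ arises. Section \ref{sec:proof} combines the two by compactness.

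\section{Preliminary results}\label{sec:prelim}

We use the following elementary facts about hulls. The hull of $A$ increases with $A$, has the same diameter as $A$, and has its boundary in $\overline A$. A closed Jordan domain is its own hull. The hulls of two disjoint compact connected sets are disjoint or strictly nested. In particular, the islands of a finite family of loops are disjoint and cover all its loops.

We say that a loop \emph{winds around} $x$ if it avoids $x$ and has nonzero winding number about $x$. In that case $x$ is interior to its hull. The property persists when $x$ is moved slightly and the loop is perturbed slightly in the uniform norm.

From \cite{LW} we recall that the traces of the loops of a Brownian loop soup are conformally invariant in law, and that the loops in $D$ of diameter at least $r>0$ have finite $\mu$-measure.

\begin{theorem}[Sheffield and Werner]\label{thm:SW}
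A Brownian loop soup of intensity $\lambda\le1/2$ in a bounded simply connected domain $V$ almost surely has the following properties.
\begin{itemize}
\item[(a)] Its islands are pairwise disjoint closed Jordan domains contained in $V$, and every loop lies in one of them.
\item[(b)] If $V$ is a disc, then for each $\delta>0$ only finitely many islands have diameter larger than $\delta$.
\end{itemize}
\end{theorem}

For a disc this is contained in \cite[Theorem 1.5 and Lemma 9.7]{SW}, and (a) passes to other domains by conformal invariance. In \cite{SW} each loop is replaced by its outer boundary, which leads to the same islands; we use the customary formulation with whole loops. Note that, by (a), every subcluster lies in a single island, and so does its hull.

\begin{theorem}[Lawler and Trujillo Ferreras]\label{thm:LT}
There are a constant $c$ and, for each $N$, a coupling of $\cL$ and $\tilde\cL_N$ such that the following holds with probability tending to $1$. For some family $\cL_N$ with $\cL^{2\tau_N}\subset\cL_N\subset\cL^{\tau_N/2}$, there is a bijection $\gamma\mapsto\tilde\gamma$ from $\cL_N$ onto $\tilde\cL_N^{\tau_N}$ satisfying
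\[
\sup_{0\le u\le1}|\tilde\gamma(ut_{\tilde\gamma})-\gamma(ut_\gamma)|\le cN^{-1}\log N\qquad\text{for all }\gamma\in\cL_N .
\]
\end{theorem}

This is \cite[Theorem 1.1 and Corollary 5.4]{LT}, applied with a slightly smaller $\theta$ and restricted to $\tilde\cL_N^{\tau_N}$. The durations of paired loops differ by at most $N^{-2}$, which the factors $2$ absorb.

\begin{lemma}[Beurling estimate, {\cite[Lemma 5.3]{LT}}]\label{lem:beurling}
There is a universal constant $c_0$ with the following property. If $W$ is a planar Brownian motion and $A$ is a curve that starts within distance $\eps$ of $W_0$ and tends to infinity, then $\IP(W[0,t]\cap A=\emptyset)\le c_0\,\eps^{1/2}t^{-1/4}$.
\end{lemma}

Except in Section \ref{sec:dist}, we rescale the time of each loop linearly to $[0,1]$ and extend the loop periodically to $\IR$. The next definition records all that we need from the coupling.

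\begin{definition}\label{def:approx}
Fix a realization of $\cL$. An \emph{approximation} of $\cL$ is a sequence of finite families $\cA_N$ of loops in $D$, with bijections $\gamma\mapsto\tilde\gamma$ from subfamilies $\cL_N\subset\cL$ onto $\cA_N$, such that each loop of $\cL$ belongs to $\cL_N$ for all large $N$, and
\[
\eps_N:=\max_{\gamma\in\cL_N}\ \sup_u|\tilde\gamma(u)-\gamma(u)|\longrightarrow0 .
\]
We call $\gamma$ and $\tilde\gamma$ \emph{partners}. The approximation is \emph{faithful} if disjoint loops of $\cL_N$ always have disjoint partners.
\end{definition}

\section{Circuits along the boundary of an island}\label{sec:circuit}

The purpose of this section is to prove the following theorem, in which faithfulness is not assumed.

\begin{theorem}\label{thm:circuit}
Almost surely, the following holds for every approximation $(\cA_N)$ of $\cL$, every island $H$ of $\cL$ and every nonempty compact set $Z\subset\inter H$. For all large $N$, the set $Z$ is contained in a single island of $\cA_N$.
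\end{theorem}

For $r\in\{1,\frac12,\frac13,\dots\}$, let $\cS_r$ be the family of loops of $\cL$ with diameter less than $r$. The family $\cL\setminus\cS_r$ is finite and independent of $\cS_r$. It is empty with positive probability, and conditionally on this event $\cL$ has the law of $\cS_r$. Hence \emph{Theorem \ref{thm:SW}(a) also holds almost surely for $\cS_r$}.

An \emph{arc} is the restriction $a$ of a loop $\gamma\in\cL$ to an interval $[p,q]$ with rational $p<q$. We write $\tilde a$ for the restriction of $\tilde\gamma$ to the same interval. Whole loops are arcs, and almost surely every arc has positive diameter.

We need three lemmas. The first supplies the small loops that will tie arcs together.

\begin{lemma}\label{lem:tie}
Almost surely, $\cL$ is dense in $D$, and any two intersecting arcs (possibly of the same loop, possibly equal) have a common point around which arbitrarily small loops of $\cL$ wind.
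\end{lemma}

\begin{proof}
Fix $x\in D$ and $r$. Consider the loops that wind around $x$ and have diameter in $[2^{-k-1},2^{-k})$. By scale invariance, their $\mu$-measure does not depend on $k\in\IZ$. It is positive, since a Brownian bridge has positive probability of staying uniformly close to a given parametrized circle through its root. For large $k$ these loops lie in $D$ and have diameter less than $r$. So almost surely $\cS_r$ contains arbitrarily small loops that wind around $x$.

Applying this to the rational points of $D$ gives density. Next condition on $\cL\setminus\cS_r$, which leaves the law of $\cS_r$ unchanged. The loops of $\cL\setminus\cS_r$ have countably many pairs of intersecting arcs $a,b$. For each pair, apply the first paragraph to the lexicographically smallest point of $a\cap b$. Every pair of intersecting arcs is treated in this way for some $r$.
\end{proof}

The second lemma is a version of \cite[Lemma 4.5]{BCL}, with a different proof. A similar localization to discs is used for local finiteness in \cite[Section 37.1]{DD}.

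\begin{lemma}\label{lem:small}
Almost surely, for every $\eta>0$ there is an $r$ such that all subclusters of $\cS_r$ have diameter at most $\eta$. Consequently, any subfamily of $\cL$ has only finitely many clusters, and so only finitely many islands, of diameter larger than $\eta$.
\end{lemma}

\begin{proof}
It suffices to treat a fixed $\eta$. Regard $\cL$ as part of a soup in the whole plane, and cover $D$ by finitely many discs $B(x;\eta/4)$. For each of them, consider the soup in $V=B(x;\eta/2)$ and those of its islands that meet $B(x;\eta/4)$. By Theorem \ref{thm:SW}, each of these islands is a compact subset of $V$, and all but finitely many lie in $B(x;3\eta/8)$. So we can choose $r<\eta/4$, the same for all our discs, such that all these islands are at distance more than $r$ from $\partial V$.

Let $K$ be a subcluster of $\cS_r$. One of its loops meets some $B(x;\eta/4)$. This loop lies in the corresponding $V$, hence in one of the islands $I$ just considered. Any loop of $\cS_r$ that meets $I$ also lies in $V$, and therefore in $I$, because islands are disjoint. By induction along chains $K\subset I$, and so $\diam K\le\eta$.

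For the last assertion, note that a subcluster of diameter larger than $\eta$ must contain one of the finitely many loops of $\cL\setminus\cS_r$.
\end{proof}

The third lemma adapts the idea of \cite[Lemma 4.3]{BCL} from loops to arcs.

\begin{lemma}\label{lem:contact}
Almost surely, the following holds for every $r$, every arc $a$ of a loop of $\cL\setminus\cS_r$ and every cluster $K$ of $\cS_r$. If $a$ meets both $\Hull K$ and $\Ext K$, then $a$ meets a loop of $K$.
\end{lemma}

\begin{proof}
Condition on $\cL\setminus\cS_r$ and fix $a$. Let $P$ be a polygonal path with rational vertices that meets both $a$ and $\IC\setminus D$. The set $D\setminus(a\cup P)$ has connected complement in the sphere, so each of its components $V$ is simply connected. The loops of $\cS_r$ in $V$ become a loop soup in $V$ when independent larger loops are added. By Theorem \ref{thm:SW}(a), every subcluster of $\cS_r$ that lies in $V$ has its hull in $V$. Almost surely this holds for all the countably many $P$ and $V$.

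Now suppose that $a$ meets $\Ext K$ but no loop of $K$. The boundary of a small rational square around a point of $a\cap\Ext K$ lies in $\Ext K$ and meets $a$. Since $\Ext K$ is open, connected and unbounded, we can continue this boundary to a path $P\subset\Ext K$ as above. The connected set $K$ then lies in a component $V$ of $D\setminus(a\cup P)$. Thus $\Hull K\subset V$, and $a$ does not meet $\Hull K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circuit}]
Fix a realization for which all the almost sure statements above hold. Write $H=\Hull C$, where $C$ is a cluster of $\cL$, and choose $\eta>0$ with $7\eta<\dist(Z,\partial H)$. In particular $\diam C>\eta$. Take $r$ from Lemma \ref{lem:small}, and call the islands of $\cS_r$ \emph{islets}. They are disjoint compact sets of diameter at most $\eta$, each loop of $\cS_r$ lies in one of them, and only finitely many exceed any given positive diameter.

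\smallskip
\textbf{Step 1.} We cover $\partial H$ by finitely many small compact sets.

Consider the loops of $\cL$ that are not contained in an islet. They belong to $\cL\setminus\cS_r$, so there are finitely many. Keep such a loop whole if its diameter is at most $\eta$. Otherwise cover it by finitely many arcs with diameters in $(\eta,2\eta)$; this is possible because, by continuity, every time is interior to the interval of such an arc. Call the resulting arcs \emph{pieces}. No piece is contained in an islet.

For a piece $a$, let $a^+$ be the union of $a$ and all islets that meet $a$. Then $\diam a^+\le4\eta$. The set $a^+$ is compact, because any sequence of distinct islets has diameters tending to $0$.

The sets $a^+$ cover $C$. Indeed, a loop $\gamma\in C$ is either a union of pieces or is contained in an islet $I$. In the second case, since $\diam C>\eta$, some chain leads from $\gamma$ to a loop not contained in $I$. The first such loop in the chain meets $I$, so it is not contained in any other islet either. It is therefore a union of pieces. One of these pieces, say $a$, meets $I$, and $\gamma\subset I\subset a^+$.

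As the union is finite, it is closed, and we obtain
\begin{equation}\label{eq:cover}
\partial H\subset\overline C\subset\bigcup_a a^+ .
\end{equation}

\smallskip
\textbf{Step 2.} Let $a,b$ be pieces with $a^+\cap b^+\ne\emptyset$. We show that, for large $N$, the arcs $\tilde a$ and $\tilde b$ lie in one path-connected subset of $\cA_N\cap(a^+\cup b^+)^{2\eta}$.

Since islets are disjoint, either $a$ meets $b$, or both meet the same islet $\Hull K$. In the second case both meet loops of $K$, by Lemma \ref{lem:contact}, and these loops are joined by a chain in $K$. In either case there are arcs
\[
a=\alpha_0,\ \alpha_1,\ \dots,\ \alpha_k=b
\]
contained in $a^+\cup b^+$ such that consecutive ones intersect. By Lemma \ref{lem:tie}, choose loops $\ell_1,\dots,\ell_k\in\cL$ such that $\ell_i$ winds around a point of $\alpha_{i-1}\cap\alpha_i$ and
\[
\diam\ell_i<\min\{\eta,\ \diam\alpha_{i-1},\ \diam\alpha_i\}.
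\]
For large $N$, each of $\tilde\alpha_{i-1}$ and $\tilde\alpha_i$ contains a point around which $\tilde\ell_i$ winds, and has larger diameter than $\tilde\ell_i$. Each therefore meets both the hull and the exterior of $\tilde\ell_i$, and so meets $\tilde\ell_i$. The union of all the $\tilde\alpha_i$ and $\tilde\ell_i$ is thus path-connected. It lies in $(a^+\cup b^+)^{2\eta}$ once $\eps_N<\eta$.

\smallskip
\textbf{Step 3.} We follow $\partial H$ by a closed curve in $\cA_N$.

Let $\Gamma:[0,1]\to\partial H$ run once around the Jordan curve $\partial H$. Choose $0=u_0<\dots<u_m=1$ so that the diameter of each $\Gamma[u_{j-1},u_j]$ is less than $\eta$, and less than the distance between any two disjoint sets of the form $a^+$. By \eqref{eq:cover} there are pieces $a_0,\dots,a_m$ with $\Gamma(u_j)\in a_j^+$ and $a_m=a_0$. The choice of the $u_j$ forces $a_{j-1}^+\cap a_j^+\ne\emptyset$.

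For large $N$, Step 2 gives a path in $\cA_N\cap(a_{j-1}^+\cup a_j^+)^{2\eta}$ from the initial point of $\tilde a_{j-1}$ to that of $\tilde a_j$. Parametrize it by $[u_{j-1},u_j]$. Together these paths form a closed curve $\Gamma_N$, and
\[
\sup_u|\Gamma_N(u)-\Gamma(u)|\le2\eta+4\eta+\eta<\dist(Z,\partial H).
\]
The linear homotopy from $\Gamma$ to $\Gamma_N$ therefore avoids $Z$. So $\Gamma_N$, like $\Gamma$, winds around every point of $Z$, and $Z\subset\Hull\Gamma_N$. Being connected, $\Gamma_N$ lies in a single cluster of the finite family $\cA_N$, and the hull of that cluster lies in an island.
\end{proof}

\section{Distance between disjoint loops}\label{sec:dist}

The following estimate will show that the coupling is faithful. It is a quantitative form of \cite[Proposition 6.1]{BCL}, and the treatment of the bridge follows \cite[Section 5]{LT}. We attach a half-line to one of the two loops, so that no lower bound on its diameter is needed.

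\begin{proposition}\label{prop:dist}
There is a constant $c_1=c_1(D,\lambda)$ such that, for all $\eps,\tau>0$,
\[
\IP\big(0<\dist(\gamma,\gamma')\le\eps\text{ for some }\gamma,\gamma'\in\cL^\tau\big)\le c_1\,\eps^{1/2}\tau^{-9/4}.
\]
\end{proposition}

\begin{proof}
For a loop $\gamma$, let $A_\gamma$ be the union of $\gamma$ and the horizontal half-line going to the right from its lowest rightmost point. Suppose that $0<\dist(\gamma,\gamma')\le\eps$, and label the two loops so that $\max\operatorname{Re}\gamma'\le\max\operatorname{Re}\gamma$. Then $\gamma'$ avoids the half-line as well, so
\begin{equation}\label{eq:near}
0<\dist(\gamma',A_\gamma)\le\eps .
\end{equation}

Fix $\gamma$, and let $\gamma'$ have law $\mu^\sharp_{z,t}$ with $t\ge\tau$. By time reversal, the probability of \eqref{eq:near} is at most twice the probability that $\gamma'$ comes within $\eps$ of $A_\gamma$ by time $t/2$ and avoids $A_\gamma$ up to time $3t/4$. On $[0,3t/4]$, the law of $\gamma'$ has density
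\[
p_{t/4}(W_{3t/4},z)/p_t(z,z)\le4
\]
with respect to that of a Brownian motion $W$ started at $z$, where $p$ is the heat kernel. Each point of $A_\gamma$ is the start of a curve in $A_\gamma$ that tends to infinity. We apply the strong Markov property and Lemma \ref{lem:beurling} at the first time when $W$ is within $\eps$ of $A_\gamma$. This bounds the probability of \eqref{eq:near} by $8c_0\,\eps^{1/2}(\tau/4)^{-1/4}$.

The loops rooted in $D$ with duration at least $\tau$ have $\mu$-measure $M=\operatorname{area}(D)/(2\pi\tau)$. Since $\cL^\tau$ is a Poisson process, the expected number of ordered pairs of its loops satisfying \eqref{eq:near} is at most $(\lambda M)^2\cdot8c_0\,\eps^{1/2}(\tau/4)^{-1/4}$.
\end{proof}

\section{Proof of main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are five steps. The first reduces the theorem to a statement about one realization of $\cL$, and the second assigns a lattice island to each Brownian island. Steps 3 and 4 prove (i) and (ii), and Step 5 proves (iii).

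\smallskip
\textbf{Step 1.} Realize the couplings of Theorem \ref{thm:LT} on one probability space, by sampling each $\tilde\cL_N$ conditionally on the same $\cL$. We prove that the three distances in the theorem tend to $0$ in probability.

For $\eps=2cN^{-1}\log N$ and $\tau=\tau_N/2$, the bound in Proposition \ref{prop:dist} is of order $N^{4-9\theta/4}(\log N)^{1/2}$. This tends to $0$ because $\theta>16/9$. Hence, with probability tending to $1$, the bijection of Theorem \ref{thm:LT} exists and sends disjoint loops to disjoint loops. By the Borel--Cantelli lemma, every subsequence has a further subsequence along which, almost surely, this event eventually holds. Along it, apart from finitely many terms, $\cA_N=\tilde\cL_N^{\tau_N}$ is a faithful approximation of $\cL$.

It therefore suffices to fix a realization of $\cL$ with the almost sure properties of Sections \ref{sec:prelim} and \ref{sec:circuit}, and to show that the three distances tend to $0$ for every faithful approximation $(\cA_N)$. To treat (i) and (ii) together, put
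\[
\rho(G,H)=\max\{d_H(G,H),\ d_H(\partial G,\partial H)\}.
\]

\smallskip
\textbf{Step 2.} For each island $H$ of $\cL$ we find islands $H_N$ of $\cA_N$ with $\rho(H_N,H)\to0$.

Let $G=\Hull\tilde C$ be an island of $\cA_N$, where $\tilde C$ is a cluster. By faithfulness, the partners of the loops of $\tilde C$ form a subcluster of $\cL$. They lie in a single island of $\cL$, which we call the \emph{parent} $\pi(G)$ of $G$. Since $\tilde C$ lies within $\eps_N$ of $\pi(G)$,
\begin{equation}\label{eq:parent}
\diam\big(G\cup\pi(G)\big)\le\diam\pi(G)+2\eps_N .
\end{equation}

For each island $H$ of $\cL$, the Schoenflies theorem gives a homeomorphism $\varphi$ of the plane that maps the closed unit disc onto $H$. Put $H(s)=\varphi(\{|z|\le s\})$. For $s>1$ this is a neighborhood of $H$ which is its own hull. Hence, for each $s>1$ and all large $N$,
\begin{equation}\label{eq:upper}
\text{every island of $\cA_N$ with parent $H$ is contained in }H(s).
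\end{equation}

By Theorem \ref{thm:circuit}, for large $N$ there is an island $H_N$ of $\cA_N$ containing $H(1/2)$, and it is unique because islands are disjoint. By \eqref{eq:parent} and Lemma \ref{lem:small}, its parent eventually ranges over a fixed finite set. For each $H'\ne H$ in that set, $H'(s)$ is disjoint from $H$ for some $s>1$, so \eqref{eq:upper} rules out $H'$ for large $N$. Thus $\pi(H_N)=H$ eventually. Theorem \ref{thm:circuit} and \eqref{eq:upper} now give, whenever $1/2\le s<1<s'$,
\begin{equation}\label{eq:sandwich}
H(s)\subset H_N\subset H(s')\qquad\text{for all large }N .
\end{equation}
In particular, $\partial H_N$ lies in the image of the annulus $\{s\le|z|\le s'\}$ and meets the image of each of its radial segments. Letting $s,s'\to1$, we obtain $\rho(H_N,H)\to0$.

\smallskip
\textbf{Step 3.} Every island of $\cL$ is close to an island of $\cA_N$, uniformly.

The subsets of a bounded set form a totally bounded space for $d_H$. So for each $\delta>0$ there is a finite set of islands of $\cL$ such that every island of $\cL$ is within $\rho$-distance $\delta$ of one of them. Applying Step 2 to this finite set shows that
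\[
\sup_H\inf_G\rho(G,H)\to0,
\]
where $H$ ranges over the islands of $\cL$ and $G$ over those of $\cA_N$.

\smallskip
\textbf{Step 4.} Conversely, $\sup_G\inf_H\rho(G,H)\to0$.

Let $G_N$ be islands of $\cA_N$, for $N$ in an arbitrary subsequence. It is enough to show that $\inf_H\rho(G_N,H)\to0$ along a further subsequence. If the diameters of the parents tend to $0$, this follows from \eqref{eq:parent}. Otherwise, by Lemma \ref{lem:small}, we may assume that all $G_N$ have the same parent $H$. If $G_N=H_N$ infinitely often, Step 2 applies. So assume that $G_N\cap H_N=\emptyset$ for all $N$.

We claim that $\diam G_N\to0$. Given $\eta>0$, take $r$ from Lemma \ref{lem:small}, and let $\gamma$ be one of the finitely many loops of $\cL\setminus\cS_r$ in $H$. By Lemma \ref{lem:tie}, some loop of $\cL$ winds around a point of $\gamma$. That point is interior to an island, which must be $H$. By \eqref{eq:sandwich}, $\tilde\gamma$ meets $H_N$ for large $N$, and so is not contained in $G_N$. Hence, for large $N$, the partners of the loops in the cluster defining $G_N$ form a subcluster of $\cS_r$. This gives $\diam G_N\le\eta+2\eps_N$ and proves the claim.

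By \eqref{eq:upper} and \eqref{eq:sandwich}, the sets $G_N$ accumulate only on $\partial H$. So a subsequence of them converges to a point $x\in\partial H$. Let $\delta>0$. The islands of $\cL$ other than $H$ with diameter larger than $\delta$ are finite in number, hence at positive distance from $x$. Also, $x$ is a limit of points of $D\setminus H$. Thus $B(x;\delta)$ contains a nonempty open subset of $D$ that meets no island of diameter larger than $\delta$. As $\cL$ is dense, this open set meets some island $H'$, and then $H'\subset B(x;2\delta)$. It follows that $\limsup\rho(G_N,H')\le2\delta$. Since $\delta$ is arbitrary, (i) and (ii) are proved.

\smallskip
\textbf{Step 5.} Let $X$ and $X_N$ be the carpets of $\cL$ and $\cA_N$, and let $\delta>0$. Because islands are disjoint, each carpet contains the boundaries of its islands.

Any disc centered at a point of $X$ meets an island of $\cL$, by density. Its center is not interior to that island, so the disc meets the island's boundary. By compactness of $\overline X$, finitely many sets $(\partial H)^\delta$ therefore cover $X$. Step 2 gives $X\subset(X_N)^{2\delta}$ for large $N$.

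On the other hand, a point of $D\setminus X^\delta$ lies in an island $H$ of $\cL$, at distance at least $\delta$ from $\partial H$. Only finitely many islands have such points, and in each of them these points form a compact subset of $\inter H$. By \eqref{eq:sandwich}, for large $N$ all of them are interior to islands of $\cA_N$. Hence $X_N\subset X^\delta$ for large $N$, and $d_H(X_N,X)\to0$.
\end{proof}

\end{document}
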